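\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Nn}{\mathbb{N}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\pla}{\ensuremath{2\mathsf{DFT}_{\mathsf{pla}}}}
\newcommand{\PS}{\textsc{PSpace}}
\newcommand{\NL}{\textsc{NLogSpace}}

\title{Deciding Computability of Regular Functions of Infinite Words\\ by Counting Output Letters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A regular function of infinite words is one defined by a deterministic two-way transducer with $\omega$-regular look-ahead. Dave, Filiot, Krishna and Lhote proved that such a function is (uniformly) computable exactly when it is (uniformly) continuous, and that deciding either property is \PS-complete. We give a short, self-contained proof. We replace the transducer by one-way B\"uchi automata that only count the position of a single output letter. For these automata, both kinds of discontinuity are characterised by one use of the pigeonhole principle, and are detected by searching a graph for a path of weight zero. The same argument gives the \NL{} bound for rational functions. It also shows that every uniformly continuous regular function has an affine modulus of continuity, as the four authors conjectured.
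\end{abstract}

\noindent\emph{Keywords:} transducers, infinite words, continuity, computability, synthesis.

\section{Introduction}

A synthesis problem asks whether a specification has an implementation and, if so, asks for one. Here the specification is a partial function $f$ from infinite words to infinite words, given by a finite transducer. An implementation is a Turing machine that receives $x$ letter by letter and writes $f(x)$ letter by letter. A transducer may test properties of the entire infinite input, so an implementation need not exist.

\subsection{Computability and continuity}

A machine writes each output letter after reading a finite part of the input. The function it computes is therefore continuous. It is uniformly continuous if the length of that part is bounded in terms of the output position alone. Dave, Filiot, Krishna and Lhote~\cite{DFKL20,DFKL22} showed that the converse statements hold for regular functions. Their main theorem is that continuity and uniform continuity, and thus computability and uniform computability, are decidable for these functions and in fact \PS-complete.

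\subsection{Examples}

Let $g(a^n\sigma y)=\sigma^\omega$ for $n\ge0$, $\sigma\in\{b,c\}$ and $y\in\{a,b,c\}^\omega$. A machine computes $g$ by waiting for $\sigma$. The wait is unbounded, so $g$ is not uniformly continuous. If we extend $g$ by $g(a^\omega)=b^\omega$, it is no longer continuous, since the words $a^nc^\omega$ converge to $a^\omega$ and have image $c^\omega$. In both cases the obstruction is that inputs with arbitrarily long common prefixes have images that differ at one \emph{fixed} position. Our proof keeps track of this position and discards the rest of the output.

\subsection{Contributions}

We give a new proof of the main theorem of~\cite{DFKL22}, with the same model and the same complexity (Theorem~\ref{thm:main}). A \emph{locator} for $f$ has, for each output letter $\gamma$, a one-way B\"uchi automaton with weights in $\Nn$. This automaton accepts $x$ with total weight $i$ exactly when the $i$th letter of $f(x)$ is $\gamma$. The upper bound takes three steps.
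\begin{enumerate}
\item A run of weight $i$ has at most $i$ transitions of non-zero weight. Two such runs with a long common input prefix therefore share a loop of weight zero. This characterises both kinds of discontinuity (Lemma~\ref{lem:fork}).
\item The resulting pattern can be found in \NL{} (Lemma~\ref{lem:test}).
\item A two-way transducer has a locator of exponential size, which guesses a finite initial segment of the run as an unordered set of configurations (Lemma~\ref{lem:locator}).
\end{enumerate}

The proof in~\cite{DFKL22} first reduces discontinuity to synchronised pairs of regular sequences, by a topological argument. It then analyses the output of two-way runs on idempotent factors, builds two-way automata that test idempotency and acceptance of lasso words, and applies the \PS{} emptiness test for bounded-visit two-way Parikh automata~\cite{FGM19}. Continuity requires a further refinement of the pattern. None of this is needed here, because only one-way runs are ever pumped. From the literature we use only textbook facts: emptiness of B\"uchi automata is decidable, \NL{} and nondeterministic polynomial space are closed under complement, the latter equals \PS~\cite{Imm88,Sav70,Sze88}, and intersection non-emptiness for deterministic finite automata is \PS-hard~\cite{Koz77}.

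The proof has two by-products. The first is the \NL{} bound of~\cite{DFKL22} for rational functions (Theorem~\ref{thm:rat}). The second is that a uniformly continuous regular function has an affine modulus of continuity. This is conjectured in~\cite[Sec.~6]{DFKL22}, and we know of no earlier proof.

\subsection{Related work}

The closest work is~\cite{DFKL22}, whose conference version~\cite{DFKL20} proves decidability without the tight bound. Our pattern is a numerical version of their patterns, which also combine a common loop with a mismatch. Section~\ref{sec:comp} is essentially their argument, included for completeness, and our hardness proof is a variant of theirs. Continuity of rational functions was first decided by Prieur~\cite{Pri02}. Later work treats data words~\cite{EFLR22} and implementation by two-way transducers without look-ahead~\cite{CD22,CDFW23}.

Several of our tools are classical. Guessing a mismatch and comparing its two positions with counters is the method of Gurari and Ibarra for equivalence and functionality~\cite{Gur82,GI83}. Alur and \v{C}ern\'y~\cite{AC11} use it, with one counter and an exponential state space, to decide equivalence of streaming transducers in \PS; see~\cite{AFT12} for infinite words. The tables of Section~\ref{sec:tables} are Shepherdson's~\cite{She59}. Guessing a set of states at each position appears in Vardi's construction~\cite{Var89}. Lemma~\ref{lem:zero} is the usual hill-cutting argument for one counter~\cite{VP75}. What we add is the observation that, once the counting is done by one-way automata, it also settles the topological part of the problem.

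\section{Words, Automata and Transducers}

Let $\Sigma$ and $\Gamma$ be finite alphabets. We write $x[j]$ for the $j$th letter of a word $x$ (with $j\ge1$), $x[{:}j]$ for its prefix of length $j$, $\preceq$ for the prefix order, and $x\wedge y$ for the longest common prefix. Functions $f\colon\Sigma^\omega\to\Gamma^\omega$ are partial, with domain $\dom(f)$.

An infinite run of a B\"uchi automaton is \emph{final} if it visits accepting states infinitely often, and \emph{accepting} if it also starts in an initial state. The automaton is \emph{prophetic} if every infinite word has exactly one final run.

\subsection{Transducers}

A \emph{one-way B\"uchi transducer} is a B\"uchi automaton whose transitions also carry output words in $\Gamma^*$. As in~\cite{DFKL22}, its accepting runs are assumed to have infinite output. If all accepting runs on the same input have the same output, it defines a \emph{rational} function.

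A \emph{deterministic two-way transducer with prophetic look-ahead} (\pla) consists of a prophetic automaton $P$ over $\Sigma$ with state set $Q_P$, a finite set $Q$ of states, an initial state $q_0\in Q$, and a partial function
\[
\delta\colon Q\times(\Sigma\uplus\{\vdash\})\times Q_P\to Q\times\Gamma^*\times\{-1,+1\}.
\]
Given $x\in\Sigma^\omega$, put $a_0={\vdash}$ and $a_j=x[j]$ for $j\ge1$, and let $p_0\xrightarrow{a_1}p_1\xrightarrow{a_2}\cdots$ be the final run of $P$ on $x$. A \emph{configuration} is a pair $(q,j)\in Q\times\Nn$, and $j$ is its \emph{position}. If $\delta(q,a_j,p_j)=(q',w,d)$ and $j+d\ge0$, then $(q,j)$ \emph{outputs} $w$ and has \emph{successor} $(q',j+d)$. The \emph{run} on $x$ is the sequence of iterated successors starting with $(q_0,0)$. If it visits every position and its total output is infinite, then $f(x)$ is that output. Otherwise $x\notin\dom(f)$.

The functions defined in this way are the \emph{regular} functions; see~\cite{AFT12,DFKL22} for equivalent models. The size of a \pla{} includes its look-ahead automaton and its alphabets.

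\section{From Continuity to Computability}\label{sec:comp}

\begin{defi}
A function $f$ is \emph{continuous} if for all $x\in\dom(f)$ and $i\in\Nn$ there is $j$ such that every $y\in\dom(f)$ with $|x\wedge y|\ge j$ satisfies $|f(x)\wedge f(y)|\ge i$. It is \emph{uniformly continuous} if one can take $j=m(i)$ independently of $x$. The map $m$ is then a \emph{modulus of continuity}.
\end{defi}

\begin{defi}
Let $M$ be a deterministic Turing machine with a one-way input tape, a work tape and a one-way write-only output tape. Let $M(x,j)$ be what it has written on input $x$ when its input head leaves position $j$, or $\epsilon$ if this never happens. The machine \emph{computes} $f$ if for all $x\in\dom(f)$ and $i\in\Nn$ there is $j$ with $f(x)[{:}i]\preceq M(x,j)$. It does so \emph{uniformly} if one can take $j=m(i)$ for a computable map $m$.
\end{defi}

For $u\in\Sigma^*$ and $i\ge1$, the \emph{candidates} for the $i$th output letter after reading $u$ are
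\[
C(u,i)=\{f(y)[i]\mid y\in\dom(f),\ u\preceq y\}.
\]

\begin{thm}[after \cite{DFKL22,EFLR22}]\label{thm:comp}
Suppose that $C(u,i)$ can be computed from $u$ and $i$. Then $f$ is (uniformly) computable if and only if it is (uniformly) continuous. A machine for $f$ is obtained effectively from an algorithm for $C$.
\end{thm}

\begin{proof}
Let $M$ compute $f$. The word $M(x,j)$ depends only on $x[{:}j]$, and is a prefix of $f(x)$ for $x\in\dom(f)$. Hence $f(x)[{:}i]\preceq M(x,j)$ implies $|f(x)\wedge f(y)|\ge i$ for all $y\in\dom(f)$ with $|x\wedge y|\ge j$. This proves both ``only if'' statements.

Conversely, consider the following machine. Having read $u=x[{:}j]$, it lets $i$ be the position of the next letter to be written. As long as $i\le j$ and $C(u,i)$ is a singleton, it writes the element of $C(u,i)$ and increments $i$. It then reads the next input letter.

For $x\in\dom(f)$ we have $f(x)[i]\in C(u,i)$, so every letter written is correct. Moreover $|M(x,j)|\ge i$ whenever $j\ge i$ and $|C(x[{:}j],k)|\le1$ for all $k\le i$. If $f$ is continuous, such a $j$ exists for every $x\in\dom(f)$ and every $i$. If $f$ is uniformly continuous, some $j\ge i$ satisfies $|C(u,k)|\le1$ for all $u\in\Sigma^j$ and $k\le i$, and the least such $j$ can be computed from $i$ by search.
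\end{proof}

The hypothesis holds for all functions whose inverse images of $\omega$-regular languages are effectively $\omega$-regular, which is the setting of~\cite[Sec.~3]{DFKL22}. Indeed, $\gamma\in C(u,i)$ means that $u\Sigma^\omega$ meets $f^{-1}(\Gamma^{i-1}\gamma\Gamma^\omega)$. For regular functions we will verify it directly.

\section{Characterising Continuity and Uniform Continuity}\label{sec:char}

A \emph{weighted} B\"uchi automaton has a weight in $\Nn$, written in unary, on each transition. The weight of a run is the sum of the weights of its transitions, and may be infinite. We write $q\xrightarrow{u|n}q'$ for a finite run on $u$ of weight $n$.

\begin{defi}
A \emph{locator} for $f$ is a family $(A_\gamma)_{\gamma\in\Gamma}$ of weighted B\"uchi automata over $\Sigma$ such that, for all $x\in\Sigma^\omega$, $\gamma\in\Gamma$ and $i\in\Nn$,
\[
A_\gamma\text{ has an accepting run of weight $i$ on }x
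\iff x\in\dom(f),\ i\ge1\text{ and }f(x)[i]=\gamma.
\]
\end{defi}

A locator gives an algorithm for $C(u,i)$. Take the product of $A_\gamma$ with an automaton for $u\Sigma^\omega$ and with a counter that adds up the weights and blocks above $i$. Let a state be accepting if its $A_\gamma$-component is accepting, $u$ has been read and the counter equals $i$. Then $\gamma\in C(u,i)$ if and only if this B\"uchi automaton is non-empty. So Theorem~\ref{thm:comp} applies to every function with a locator.

\begin{defi}
A \emph{fork} in a locator consists of two letters $\gamma_1\ne\gamma_2$ and, for $k=1,2$, a run of $A_{\gamma_k}$
\[
s_k\xrightarrow{\,u\,|\,m_k\,}q_k\xrightarrow{\,v\,|\,0\,}q_k\xrightarrow{\,w_k\,|\,n_k\,}r_k\xrightarrow{\,z_k\,|\,0\,}r_k,
\]
where $s_k$ is initial, $r_k$ is accepting, $v$ and $z_k$ are non-empty, and $m_1+n_1=m_2+n_2$. The words $u$ and $v$ are common to both runs. The fork is \emph{anchored} if $w_1=\epsilon$.
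\end{defi}

\begin{exa}
For the function $g$ of the introduction, on its original domain, let $A_\sigma$ have an initial state $s$, a state $t$ and an accepting state $r$. Its transitions are $s\xrightarrow{a|0}s$ and $s\xrightarrow{\sigma|1}t$, and, for every letter $\alpha$, $t\xrightarrow{\alpha|1}t$, $t\xrightarrow{\alpha|0}r$ and $r\xrightarrow{\alpha|0}r$. There is a fork with $u=\epsilon$, $v=z_1=z_2=a$, $w_1=ba$ and $w_2=ca$. It is not anchored.
\end{exa}

\begin{lem}[Characterisation]\label{lem:fork}
Let $f$ have a locator whose automata have at most $N$ states each.
\begin{enumerate}
\item $f$ is uniformly continuous if and only if there is no fork. In that case $m(i)=(2i+1)N^2$ is a modulus of continuity.
\item $f$ is continuous if and only if there is no anchored fork.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that there is a fork, and let $i=m_1+n_1=m_2+n_2$. For every $\ell$, the word $x_{k,\ell}=uv^\ell w_kz_k^\omega$ has an accepting run of weight $i$ in $A_{\gamma_k}$. So it lies in $\dom(f)$ and $f(x_{k,\ell})[i]=\gamma_k$. As $|x_{1,\ell}\wedge x_{2,\ell}|\ge\ell$, the function is not uniformly continuous. If the fork is anchored, then $q_1=r_1$ is accepting and $m_1=i$. Hence $x=uv^\omega$ lies in $\dom(f)$ and $f(x)[i]=\gamma_1$. As $|x\wedge x_{2,\ell}|\ge\ell$, the function is not continuous.

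Both converses come from the following construction. Suppose that $x_1,x_2\in\dom(f)$ and that the letters $\gamma_k=f(x_k)[i]$ are distinct. Let $\rho_k$ be an accepting run of $A_{\gamma_k}$ on $x_k$ of weight $i$. Let $J$ be a set of more than $(2i+1)N^2$ natural numbers, none larger than $|x_1\wedge x_2|$. For each $j\in J$, record the states of $\rho_1$ and $\rho_2$ after $j$ letters, and the sum of the weights of the two runs up to that point. This sum lies in $\{0,\dots,2i\}$, so two elements $j<j'$ of $J$ have the same record. Write $x_1[{:}j']=x_2[{:}j']=uv$ with $|u|=j$. Weights are non-negative, so each $\rho_k$ reads $v$ along a loop of weight $0$, at some state $q_k$. Being accepting and of finite weight, $\rho_k$ later visits some accepting state $r_k$ twice after collecting all of its weight $i$. This provides $w_k$ and $z_k$, and we have a fork.

(1) Suppose that $x_1,x_2\in\dom(f)$ satisfy $|x_1\wedge x_2|\ge m(i_0)$, and that their images differ at a position $i\le i_0$. The construction with $J=\{0,\dots,m(i_0)\}$ gives a fork. So if there is no fork, $m$ is a modulus of continuity.

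(2) Suppose that continuity fails at $x_1\in\dom(f)$. Then there are words of $\dom(f)$ sharing arbitrarily long prefixes with $x_1$ whose images differ from $f(x_1)$ at bounded positions. We may take this position to be the same $i$ for all of them. Fix $\rho_1$ as above. At infinitely many times it is in an accepting state and has already collected all of its weight. Let $J$ consist of $(2i+1)N^2+1$ such times, and then choose $x_2\in\dom(f)$ with $|x_1\wedge x_2|\ge\max J$ and $f(x_2)[i]\ne f(x_1)[i]$. In the resulting fork $q_1$ is accepting and $m_1=i$. We may therefore take $w_1=\epsilon$, $r_1=q_1$ and $z_1=v$.
\end{proof}

\section{The Decision Procedures}\label{sec:dec}

We first show how to find forks. It then remains to build locators, for rational and for regular functions.

\begin{lem}[folklore]\label{lem:zero}
Given a directed graph with integer edge weights written in unary, and vertices $s$ and $t$, one can decide in \NL{} whether some path from $s$ to $t$ has weight $0$. Paths may repeat vertices and edges.
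\end{lem}

\begin{proof}
Subdivide the edges so that all weights lie in $\{-1,0,1\}$, and let $n$ be the resulting number of vertices. Take a shortest path of weight $0$ from $s$ to $t$, and suppose that its running sum equals $n^2$ at some time $\theta$. For $0\le h\le n^2$, let $\alpha_h$ be the last time $\le\theta$ and $\beta_h$ the first time $\ge\theta$ at which the sum is $h$. Two levels $h<h'$ give the same pair of vertices at these times. We have $\alpha_h<\alpha_{h'}\le\beta_{h'}<\beta_h$, and the segments $[\alpha_h,\alpha_{h'}]$ and $[\beta_{h'},\beta_h]$ are cycles of opposite weights. Deleting both gives a shorter path of weight $0$, a contradiction. By symmetry the sum never equals $-n^2$. So it suffices to guess the path edge by edge, storing the current vertex and a sum of absolute value below $n^2$.
\end{proof}

\begin{lem}\label{lem:test}
Whether a given locator has a fork, and whether it has an anchored fork, can be decided in \NL.
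\end{lem}

\begin{proof}
Guess $\gamma_1\ne\gamma_2$ and the states $s_k,q_k,r_k$, with $s_k$ initial and $r_k$ accepting. The existence of $z_1$, $z_2$ and $v$ is a matter of reachability along transitions of weight $0$, respectively in $A_{\gamma_1}$, in $A_{\gamma_2}$, and in their synchronous product. For $u$, $w_1$ and $w_2$, form the disjoint union of three graphs:
\begin{enumerate}
\item the synchronous product of $A_{\gamma_1}$ and $A_{\gamma_2}$, where an edge has the first weight minus the second;
\item $A_{\gamma_1}$ with its own weights;
\item $A_{\gamma_2}$ with its weights negated.
\end{enumerate}
Add edges of weight $0$ from $(q_1,q_2)$ to $q_1$ in the second graph, and from $r_1$ in the second graph to $q_2$ in the third. A path from $(s_1,s_2)$ to $r_2$ is a choice of the runs on $u$, $w_1$ and $w_2$, and has weight $(m_1-m_2)+n_1-n_2$. Apply Lemma~\ref{lem:zero}. For anchored forks, also require $r_1=q_1$ and delete the edges inside the second graph.
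\end{proof}

\subsection{Rational functions}

\begin{thm}[\cite{DFKL22}]\label{thm:rat}
Continuity and uniform continuity of a function given by a one-way B\"uchi transducer are decidable in \NL.
\end{thm}

\begin{proof}
Let $A_\gamma$ have two copies of the states, with the initial states in the first copy and the accepting states in the second. A transition with output $w$ gets weight $|w|$ in the first copy and weight $0$ in the second. For each $\ell$ with $w[\ell]=\gamma$, it also gives a transition of weight $\ell$ from the first copy to the second. An accepting run of weight $i$ is then an accepting run of the transducer whose $i$th output letter is $\gamma$. This locator is computable in logarithmic space. We conclude by Lemmas~\ref{lem:fork} and~\ref{lem:test}, as \NL{} is closed under complement.
\end{proof}

\subsection{Regular functions}

\begin{lem}\label{lem:locator}
The function defined by a \pla{} of size $n$ has a locator with $2^{O(n\log n)}$ states, which can be written out using work space polynomial in $n$.
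\end{lem}

We derive the main theorem first, and prove the lemma afterwards.

\begin{thm}\label{thm:main}
Let $f$ be a regular function given by a \pla{} of size $n$.
\begin{enumerate}
\item Deciding whether $f$ is continuous is \PS-complete, and so is deciding whether it is uniformly continuous.
\item $f$ is (uniformly) computable if and only if it is (uniformly) continuous. In that case a machine that (uniformly) computes $f$ can be constructed from the transducer.
\item If $f$ is uniformly continuous, it has a modulus of continuity $i\mapsto c\,(2i+1)$ with $c=2^{O(n\log n)}$.
\end{enumerate}
\end{thm}

\begin{proof}
Take the locator of Lemma~\ref{lem:locator}. Item (2) follows from Theorem~\ref{thm:comp}, and item (3) from Lemma~\ref{lem:fork}. For the upper bounds in (1), run the tests of Lemma~\ref{lem:test} on the locator, recomputing each bit of its description when it is needed. This uses nondeterministic polynomial space. By Lemma~\ref{lem:fork} and Savitch's theorem, both problems are in \PS.

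For hardness, let $D_1,\dots,D_k$ be deterministic finite automata over a non-empty alphabet $\Delta$, and let $L=\bigcap_h L(D_h)$. Deciding whether $L$ is empty is \PS-hard~\cite{Koz77}. Over $\Sigma=\Delta\uplus\{\#\}$, put $f(x)=1^\omega$ if $x=v\#y$ with $v\in L$ and $y$ containing $\#$, and $f(x)=0^\omega$ otherwise. If $L$ is empty, $f$ is constant, hence uniformly continuous. If $v\in L$ and $a\in\Delta$, the words $v\#a^\ell\#a^\omega$ have image $1^\omega$ and converge to $v\#a^\omega$, which has image $0^\omega$. Then $f$ is not continuous.

It remains to define $f$ by a \pla{} of polynomial size. The look-ahead has states $\mathsf{now}$, $\mathsf{later}$ and $\mathsf{never}$, of which the first and last are accepting. On $\#$ it moves from $\mathsf{now}$ to any state. On a letter of $\Delta$ it moves from $\mathsf{later}$ to $\mathsf{later}$ or $\mathsf{now}$, and from $\mathsf{never}$ to $\mathsf{never}$. Every word has exactly one final run, which indicates at each point when the next $\#$ occurs. If the input has a $\#$, the transducer simulates $D_1,\dots,D_k$ in turn on the prefix before the first one, returning to $\vdash$ between simulations. It then asks the look-ahead whether a second $\#$ follows. It now knows the value of $f$, as it does at once if there is no $\#$, and writes it while moving right forever.
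\end{proof}

The rest of the section proves Lemma~\ref{lem:locator}. We allow stationary moves $d=0$, and use them to split each transition into a chain of transitions that output at most one letter each. This adds $O(n)$ states. For an input $x$, the letters $a_j$ and look-ahead states $p_j$ are as in Section~2.1.

\subsubsection{Recognising the domain}\label{sec:tables}

The \emph{excursion} from $(q,j)$ follows successors from $(q,j)$ until position $j+1$ is first reached. If it gets there, in state $q'$, put $\tau_j(q)=(q',b)$, where the bit $b$ tells whether a letter was output on the way. Otherwise $\tau_j(q)$ is undefined. Let $\tau_{-1}$ be undefined everywhere.

The table $\tau_j$ can be computed in polynomial time from $\tau_{j-1}$, $a_j$ and $p_j$. Starting from $q$, apply $\delta(\cdot,a_j,p_j)$ repeatedly. After each left move, use $\tau_{j-1}$ to skip to the return to position $j$. Succeed at the first right move, with $b=1$ if any step or skipped excursion had output. Fail if a value is undefined or a state recurs at position $j$.

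Let $e_0=q_0$ and $(e_{j+1},b_j)=\tau_j(e_j)$. The run is the concatenation of the excursions from $(e_0,0),(e_1,1),\dots$, so
\begin{equation}\label{eq:dom}
x\in\dom(f)\iff\text{every $e_j$ is defined, and $b_j=1$ for infinitely many $j$.}
\end{equation}

\subsubsection{Recognising initial segments of the run}

Let $x\in\dom(f)$ have run $c_0,c_1,\dots$. These configurations are distinct, since otherwise the run would be eventually periodic and would not visit every position. An \emph{initial segment} is a set of the form $\{c_0,\dots,c_t\}$.

\begin{lem}\label{lem:segment}
Let $x\in\dom(f)$. A finite non-empty set $S$ of configurations is an initial segment if and only if
\begin{itemize}
\item[\textup{(S1)}] every element of $S$ other than $(q_0,0)$ is the successor of an element of $S$, and
\item[\textup{(S2)}] $\tau_j(q)$ is defined for every $(q,j)\in S$.
\end{itemize}
\end{lem}

\begin{proof}
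An initial segment clearly satisfies (S1). It satisfies (S2) because the positions of the run are unbounded and change by at most one at each step.

Conversely, $S$ contains no cycle of the successor map: the excursion from a rightmost configuration of such a cycle would stay on the cycle forever, contradicting (S2). Start from any $c\in S$ and use (S1) to move backwards inside $S$. As $S$ is finite and has no cycle, we arrive at $(q_0,0)$. By determinism, $c=c_t$ for some $t$, and $c_0,\dots,c_t\in S$. Taking the largest such $t$ gives $S=\{c_0,\dots,c_t\}$.
\end{proof}

In an initial segment, only the last configuration has its successor outside the segment. So that configuration outputs $\gamma$ if and only if
\begin{itemize}
\item[(S3)] every element of $S$ that has no successor in $S$ outputs $\gamma$.
\end{itemize}
Consequently, for $x\in\dom(f)$ and $i\in\Nn$:
\begin{itemize}
\item[$(*)$] we have $i\ge1$ and $f(x)[i]=\gamma$ if and only if some finite set $S\ni(q_0,0)$ satisfies (S1)--(S3) and has exactly $i$ elements that output a letter.
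\end{itemize}

\subsubsection{Construction of the locator}

\begin{proof}[Proof of Lemma~\ref{lem:locator}]
The automaton $A_\gamma$ guesses a sequence of \emph{columns}
\[
K_j=(a_j,p_j,\tau_j,e_j,S_j)\qquad(j\ge0),
\]
where the sets $S_j\subseteq Q$ describe $S=\{(q,j)\mid q\in S_j\}$. After $j$ letters its state is $(K_{j-1},K_j)$. Here $K_{-1}$ is a fixed dummy column, with $\tau_{-1}$ undefined everywhere and $S_{-1}=\emptyset$. The initial states are the pairs $(K_{-1},K_0)$ in which $a_0={\vdash}$, $e_0=q_0$, $q_0\in S_0$, and $\tau_0$ is the table computed from $\tau_{-1},a_0,p_0$.

On reading $a_{j+1}$, the automaton guesses the rest of $K_{j+1}$ and checks that:
\begin{enumerate}
\item $p_j\xrightarrow{a_{j+1}}p_{j+1}$ is a transition of $P$;
\item $\tau_{j+1}$ is the table computed from $\tau_j,a_{j+1},p_{j+1}$, and $\tau_j(e_j)=(e_{j+1},b_j)$ for some bit $b_j$;
\item (S1)--(S3) hold for the elements of $S$ at position $j$;
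\item if $S_j=\emptyset$, then $S_{j+1}=\emptyset$.
\end{enumerate}
Check 3 involves only $K_{j-1},K_j,K_{j+1}$, since the head moves by at most one and position $0$ is recognised by $\vdash$. The weight of the transition is the number of $q\in S_j$ for which $\delta(q,a_j,p_j)$ outputs a letter. Acceptance requires each of the following to hold infinitely often: $p_j$ is accepting in $P$; $b_j=1$; $S_j=\emptyset$. Each is a property of $K_j$, and the usual counter modulo $3$ merges them into one B\"uchi condition.

Consider an accepting run of weight $i$ on $x$. The $p_j$ form the final run of $P$, so the $\tau_j$ and $e_j$ are the true ones, and $x\in\dom(f)$ by~\eqref{eq:dom}. The set $S$ is finite by check 4 and the last acceptance requirement. It satisfies (S1)--(S3) and has $i$ elements that output a letter. By $(*)$, $i\ge1$ and $f(x)[i]=\gamma$.

Conversely, let $x\in\dom(f)$ and $f(x)[i]=\gamma$. Take the true $p_j,\tau_j,e_j$, and let $S$ be the initial segment ending with the configuration that outputs the $i$th letter. Its positions form an interval starting at $0$, so check 4 holds. By~\eqref{eq:dom} and Lemma~\ref{lem:segment} we obtain an accepting run of weight $i$.

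Finally, a state is described by $O(n\log n)$ bits and weights are at most $|Q|$. Initial states, accepting states and transitions are recognisable in polynomial time. Enumerating them writes out the locator in polynomial space.
\end{proof}

\section{Conclusion}

Continuity and uniform continuity can be tested one output position at a time, and for regular functions a one-way automaton can count that position. This gives the \PS{} and \NL{} bounds of~\cite{DFKL22} by a single argument, together with an affine modulus of continuity. Lemmas~\ref{lem:fork} and~\ref{lem:test} apply to any function with a locator, so treating another transducer model only requires building one.

The method says nothing about the conjecture of~\cite{DFKL22} that continuous regular functions can be implemented by deterministic two-way transducers without look-ahead, proved for rational functions in~\cite{CD22}. Nor does it directly apply to polyregular functions, where output positions may grow faster than linearly in the input position.

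\end{document}
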